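\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}

\def \Z {\mathbb{Z}}
\def \Gc {\mathcal{G}}
\def \C {\mathcal{C}}
\def \d {\partial}
\def \tr {\triangleright}
\def \tn {\otimes}
\def \id {\mathrm{id}}
\def \w {\omega}
\def \ov {\overline}

\begin{document}

\title{Tangle invariants from finite categorical groups:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faria Martins and Picken that a crossed module with a Reidemeister pair defines an invariant of tangles or of framed tangles. The state sum of a diagram is a matrix over a group ring, and reflecting the diagram takes the conjugate transpose. Crossings and curls have monomial, hence unitary, matrices. This accounts at once for all Reidemeister 2 moves, the framed Reidemeister 1 moves and the moves which rotate a crossing. We also show that the extra axioms imposed in the framed case hold automatically.
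\end{abstract}

\section{Introduction}

One of the simplest ways to distinguish knots is to count the colourings of the arcs of a diagram by a finite group, or by a finite rack or quandle \cite{FR}. The count becomes more powerful when each colouring carries a weight, as in the quandle cocycle invariants \cite{CJKLS} and Eisermann's colouring polynomial \cite{E}. Faria Martins and Picken \cite{FMP} found a common generalisation of these invariants. Given a crossed module $\d\colon E\to G$, they colour arcs in $G$ and weight crossings in $E$, by means of two functions called a Reidemeister pair. Their main theorem \cite[Theorem 3.19]{FMP} says that the resulting state sum is an invariant of tangles, or of framed tangles, according to the axioms satisfied by the pair.

The only proof we know of is theirs \cite{FMP,FMP0}. It runs through the defining relations of the two tangle categories, colouring both sides of each relation and verifying an equation in $E$. There are seventeen relations in all. Four involve no crossing, and three essentially restate axioms. The real work lies in the other ten: six Reidemeister 2 moves, two framed Reidemeister 1 moves, and two moves which rotate a crossing.

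Our observation is that these ten have a single cause. In eight of them, one side is a diagram stacked on its own mirror image and the other side is trivial. In the last two, one side is the mirror image of an inverse of the other. Now the state sum of a diagram is a matrix over $\Z[E]$, mirror images have conjugate transpose matrices, and \emph{a monomial matrix with entries in a group is unitary}. So it is enough to notice that the colouring of a crossing or a curl can be read off from either its top or its bottom. We never compute a weight in any of these ten moves. The only topological input is the standard list of moves for sliced diagrams, which \cite{FMP} also uses.

The ingredients have precedents. Reflection is the usual duality on morphisms of tangle categories (see for instance \cite{BL}). The link between Reidemeister 2 moves and the unitarity of an operator and of its quarter turn is familiar from biunitaries in planar algebras \cite{J}. Quandle cocycle invariants were expressed through monomial Yang--Baxter operators by Gra\~na \cite{Gr}, and their behaviour under reflection is known (see \cite{CDS}). What we add is the use of these ideas to prove the theorem of \cite{FMP}.

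Section 2 fixes the algebraic conventions. In Section 3 we recall the state sum and prove the theorem (Theorem \ref{main}). Section 4, which is not needed for the proof, removes the extra axioms from the framed case and gives two examples.

\section{Crossed modules and their monoidal groupoids}

\begin{definition}
A crossed module $\Gc=(\d\colon E\to G,\tr)$ consists of a group homomorphism $\d$ and a left action $\tr$ of $G$ on $E$ by automorphisms, with
\[
\d(u\tr e)=u\,\d(e)\,u^{-1},\qquad \d(e)\tr e'=ee'e^{-1}\qquad (u\in G,\ e,e'\in E).
\]
\end{definition}

Throughout, $G$ is finite and $E$ is arbitrary. The categorical group $\C(\Gc)$ is the following strict monoidal groupoid \cite{BS}. Its objects are the elements of $G$. A morphism $u\to v$ is an element $e\in E$ with $\d(e)u=v$, and composition is multiplication in $E$. Objects are tensored by multiplying them. The tensor product of $e\colon u\to v$ and $e'\colon u'\to v'$ is
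\begin{equation}\label{inter}
e\tn e'=(v\tr e')\,e=e\,(u\tr e').
\end{equation}
The last equality, which is the interchange law, is the second crossed module axiom applied to $u\tr e'$.

For a matrix $P$ over $\Z[E]$, let $P^*$ be obtained by transposing $P$ and replacing every $e\in E$ by $e^{-1}$. Call $P$ \emph{monomial} if each row and each column has exactly one non-zero entry, and this entry belongs to $E$. In that case $P^*P$ and $PP^*$ are identity matrices, so $P^*=P^{-1}$.

\section{Reidemeister colourings and their reflections}

\subsection{Sliced diagrams and their moves}

All tangles are oriented, and isotopies fix the end-points. Every tangle, and every framed tangle (using the blackboard framing), has a \emph{sliced diagram}. This is a stack of horizontal strips, each containing vertical lines and at most one cup $\cup$, cap $\cap$ or crossing $X_\pm$. Both strands of $X_\pm$ point downwards, as in \eqref{cross} below, and crossings pointing in other directions are drawn with the help of cups and caps. We write $D'\circ D$ for $D'$ placed below $D$, $D\tn D'$ for $D'$ placed to the right of $D$, and $\id$ for a diagram made of vertical lines.

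Let $A$ be a diagram with two top and two bottom ends. Its two \emph{quarter turns} $\lambda A$ and $\rho A$, and the two \emph{curls} $K_\pm$, are
\begin{align*}
\lambda A&=(\id\tn\id\tn\cup)\circ(\id\tn A\tn\id)\circ(\cap\tn\id\tn\id),\\
\rho A&=(\cup\tn\id\tn\id)\circ(\id\tn A\tn\id)\circ(\id\tn\id\tn\cap),\\
K_\pm&=(\id\tn\cup)\circ(X_\pm\tn\id)\circ(\id\tn\cap).
\end{align*}
Here each $\id$ is a single line, and the orientations are forced by those of $A$ or $X_\pm$.

The \emph{reflection} $\ov D$ of a diagram $D$ is its image in a horizontal mirror, with overpasses remaining overpasses and with all orientations then reversed. Thus vertical lines keep their direction, cups and caps are exchanged, and
\[
\ov{X_\pm}=X_\mp,\qquad \ov{K_\pm}=K_\mp,\qquad \ov{\lambda A}=\rho\ov A .
\]

The \emph{level moves} are level preserving isotopy, insertion or deletion of a strip of vertical lines, and exchange of the heights of two pieces lying side by side. We use the following classical theorem \cite{Tu,FY}; see \cite[Theorem XII.2.2]{K} and \cite[Chapter 3]{O}. The list is the one recalled in \cite[\S3.1]{FMP}, written in the notation above.

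\begin{Theorem}\label{moves}
Two sliced diagrams represent the same framed tangle if and only if they are related by level moves and the following local moves:
\begin{itemize}
\item[\rm(Z)] the four zigzag moves, which cancel a cup against an adjacent cap;
\item[\rm(H)] $\lambda^2X\leftrightarrow\rho^2X$, for $X=X_\pm$;
\item[\rm(R1$'$)] $\ov K\circ K\leftrightarrow\id$, for $K=K_\pm$;
\item[\rm(R2)] $\ov A\circ A\leftrightarrow\id$, for $A=X_\pm,\ \lambda X_\pm,\ \rho X_\pm$;
\item[\rm(R3)] $\sigma_1\circ\sigma_2\circ\sigma_1\leftrightarrow\sigma_2\circ\sigma_1\circ\sigma_2$, where $\sigma_1=X_-\tn\id$ and $\sigma_2=\id\tn X_-$ have three downward strands.
\end{itemize}
The same holds for unframed tangles, with {\rm(R1$'$)} replaced by {\rm(R1)}: $K_\pm\leftrightarrow\id$.
\end{Theorem}

\subsection{Reidemeister pairs and the state sum}

The definitions in this subsection are those of \cite{FMP}. Given functions $\psi,\phi\colon G\times G\to E$ and $x\in G$, define maps $L_x,M_x\colon G\to G$ by
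\[
L_xy=\d\psi(x,y)^{-1}\,xyx^{-1},\qquad M_xy=x^{-1}\,\d\phi(x,y)^{-1}\,yx .
\]
In other words, $L_xy$ and $M_xy$ are the unique elements for which
\[
\psi(x,y)\colon (L_xy)\,x\to xy\qquad\text{and}\qquad \phi(x,y)\colon x\,(M_xy)\to yx
\]
are morphisms of $\C(\Gc)$. Put $g(x)=L_xx=\d\psi(x,x)^{-1}x$.

\begin{definition}\label{pair}
Suppose that $\Phi=(\psi,\phi)$ satisfies, for all $x,y,t\in G$,
\begin{align}
\phi(x,y)\,\psi(x,M_xy)&=1,\label{A2}\\
\phi(y,x)\,\big(y\tr\phi(t,M_yx)\big)\,\phi(t,y)&=\big(x\tr\phi(t,y)\big)\,\phi(t,x)\,\big(t\tr\phi(M_ty,M_tx)\big).\label{A3}
\end{align}
Then $\Phi$ is an \emph{unframed Reidemeister pair} if $\psi(x,x)=1$ for all $x$. It is a \emph{framed Reidemeister pair} if, for each $z\in G$, the equation $\d(\phi(a,z))\,a=z$ has exactly one solution $a=f(z)$, and the maps $f$ and $g$ are mutually inverse.
\end{definition}

Fix a pair satisfying \eqref{A2} and \eqref{A3}. A \emph{Reidemeister colouring} (briefly, a colouring) of a sliced diagram $D$ labels its arcs by elements of $G$, so that every crossing has one of the forms
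\begin{equation}\label{cross}
X_+\colon\ \vcenter{\xymatrix@=1pc{L_xy\ar@{-}[dr]&&x\ar[ddll]\\&\ar[dr]&\\x&&y}}
\qquad\qquad
X_-\colon\ \vcenter{\xymatrix@=1pc{x\ar[ddrr]&&M_xy\ar@{-}[dl]\\&\ar[dl]&\\y&&x}}
\end{equation}
Thus $X_+$ has top colours $(L_xy,x)$ and bottom colours $(x,y)$, while $X_-$ has top colours $(x,M_xy)$ and bottom colours $(y,x)$. In both cases the overpass is coloured $x$. The \emph{weights} of these crossings are the morphisms $\psi(x,y)$ and $\phi(x,y)$, respectively.

A row of coloured strands gives an object of $\C(\Gc)$: multiply the colours from left to right, inverting those of upward strands. Assign identity morphisms to vertical lines, cups and caps. Tensoring along each strip and composing downwards turns a colouring $F$ into a morphism $e(F)$. Explicitly, number the crossings from the bottom upwards, let $e_i$ be the weight of the $i$-th crossing, and let $u_i$ be the object given by the strands to its left. By \eqref{inter},
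\begin{equation}\label{value}
e(F)=(u_1\tr e_1)(u_2\tr e_2)\cdots(u_n\tr e_n).
\end{equation}

\begin{definition}
A \emph{$G$-enhancement} of a tangle or diagram is a labelling of its top and bottom ends by elements of $G$. If $\w$ and $\w'$ are the top and bottom labellings of $D$, the \emph{state sum} is
\[
\langle\w|I_\Phi(D)|\w'\rangle=\sum_F e(F),
\]
where $F$ runs over the colourings of $D$ which extend $\w$ and $\w'$.
\end{definition}

All terms of this sum have the same source and target, determined by $\w$ and $\w'$, so nothing is lost in regarding it as an element of $\Z[E]$. Let $I(D)$ be the matrix of these elements, with rows indexed by $\w'$ and columns by $\w$. A colouring of $D'\circ D$ is a pair of colourings which agree where the diagrams meet, so
\begin{equation}\label{functor}
I(D'\circ D)=I(D')\,I(D),\qquad I(\id)=1 .
\end{equation}

\subsection{The reflection lemma and the invariance theorem}

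\begin{lemma}[Reflection lemma]\label{refl}
Each $L_x$ is a bijection with inverse $M_x$, and $I(\ov D)=I(D)^*$ for every sliced diagram $D$. In particular, if $I(D)$ is monomial then $I(\ov D)=I(D)^{-1}$.
\end{lemma}

\begin{proof}
Let $y=M_xz$, so that $\phi(x,z)$ is a morphism $xy\to zx$. By \eqref{A2}, its inverse $zx\to xy$ is $\psi(x,y)$, which means that $L_xy=z$. Hence $L_xM_x=\id$, and $M_x=L_x^{-1}$ because $G$ is finite. Axiom \eqref{A2} now reads $\phi(x,L_xy)=\psi(x,y)^{-1}$.

Reflection therefore matches the colourings of $X_+$ in \eqref{cross} bijectively with those of $X_-$, and inverts their weights. So it matches the colourings of $D$ with those of $\ov D$, exchanging top and bottom labels. In \eqref{value} it inverts each $e_i$, preserves each $u_i$ and reverses the order of the factors. Thus it inverts $e(F)$.
\end{proof}

\begin{Theorem}[Faria Martins--Picken]\label{main}
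If $\Phi$ is an unframed Reidemeister pair, then $I_\Phi$ is an invariant of $G$-enhanced tangles. If $\Phi$ is a framed Reidemeister pair, then $I_\Phi$ is an invariant of $G$-enhanced framed tangles.
\end{Theorem}

\begin{proof}
We show that the moves of Theorem \ref{moves} preserve $I(D)$. Level moves do not change the colourings, and preserve their values by \eqref{inter}. Adding coloured vertical lines beside a diagram changes $e(F)$ to $u\tr e(F)$, where $u$ is given by the lines on the left. By this and \eqref{functor}, a local move preserves $I$ as soon as its two sides have the same matrix. For (Z) this is clear, since there are no crossings.

\medskip\noindent\emph{Crossings and curls are monomial.}
Let $A$ be obtained from $X_\pm$ by any number of quarter turns. Since $L_x$ and $M_x$ are bijections, arbitrary colours on the overpass and on either one of the two under-arcs extend to exactly one colouring of $A$. Going round the crossing, the four ends are alternately over and under. So the two top ends lie on the overpass and on one under-arc, and the same is true of the two bottom ends. Hence every labelling of the top, and every labelling of the bottom, extends to exactly one colouring. That is, $I(A)$ is monomial.

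The curl $K_+$ joins the two right-hand ends of $X_+$, which imposes $y=x$ in \eqref{cross}. So it has one colouring for each $x\in G$, with top colour $g(x)$, bottom colour $x$ and value $\psi(x,x)$. For a framed pair $g$ is bijective, so $I(K_+)$ and $I(K_-)=I(K_+)^*$ are monomial. For an unframed pair $g=\id$ and $\psi(x,x)=1$, so both are the identity matrix, which is (R1).

\medskip\noindent\emph{The moves {\rm(R2)}, {\rm(R1$'$)} and {\rm(H)}.}
By Lemma \ref{refl} and \eqref{functor}, $I(\ov D\circ D)=1$ whenever $I(D)$ is monomial. This is (R2) and (R1$'$).

For (H), let $X=X_\pm$. In $\lambda^2X\circ\lambda^2\ov X$, the two nested caps of the upper factor cancel the two nested cups of the lower factor, by level moves and (Z). What remains is $\lambda^2(\ov X\circ X)$, which (R2), level moves and (Z) reduce to vertical lines. We already know that these moves preserve $I$. Since $\lambda^2\ov X$ has a monomial matrix and its reflection is $\rho^2X$, we get
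\[
I(\lambda^2X)=I(\lambda^2\ov X)^{-1}=I(\rho^2X).
\]

\medskip\noindent\emph{The move {\rm(R3)}.}
Bottom colours $(x,y,t)$ extend uniquely over either side. Read upwards, the rows of colours are
\begin{align*}
\sigma_1\circ\sigma_2\circ\sigma_1&\colon\quad (x,y,t),\quad (y,M_yx,t),\quad (y,t,M_tM_yx),\quad (t,M_ty,M_tM_yx);\\
\sigma_2\circ\sigma_1\circ\sigma_2&\colon\quad (x,y,t),\quad (x,t,M_ty),\quad (t,M_tx,M_ty),\quad (t,M_ty,M_{M_ty}M_tx).
\end{align*}
By \eqref{value} the two values are the two sides of \eqref{A3}, so they are equal. A morphism of $\C(\Gc)$ is determined by its target and its element of $E$, so the two top rows have the same product in $G$. Their first two entries agree, hence so do the third:
\begin{equation}\label{sd}
M_tM_yx=M_{M_ty}M_tx .
\end{equation}
The two sides of (R3) therefore have the same matrix.
\end{proof}

\section{Complements and examples}

Equation \eqref{sd} was derived from \eqref{A3} alone. Together with the bijectivity of the maps $M_x$, it says that $x\triangleleft y=M_yx$ is a rack operation on the set $G$. The map $g$ is then bijective by a known property of racks \cite{N}, whose proof we include.

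\begin{proposition}
Every pair satisfying \eqref{A2} and \eqref{A3} is a framed Reidemeister pair, and so defines an invariant of $G$-enhanced framed tangles.
\end{proposition}

\begin{proof}
Take $t=a$ and $y=g(a)$ in \eqref{sd}. Since $M_ag(a)=a$, we get $M_aM_{g(a)}=M_aM_a$, so $M_{g(a)}=M_a$. Thus $a=M_{g(a)}g(a)$ is determined by $g(a)$. Hence $g$ is injective, and therefore bijective. The equation $\d(\phi(a,z))\,a=z$ is equivalent to $M_az=a$, that is, to $z=g(a)$. Its unique solution is $a=g^{-1}(z)$.
\end{proof}

\begin{example}
Let $E=G$ and $\d=\id$, with the conjugation action, as in \cite[\S4.1]{FMP}. There is exactly one morphism between any two objects, so a pair $\Phi$ amounts to an arbitrary choice of the maps $L_x$ and $M_x$. Axiom \eqref{A2} says that they are mutually inverse, and \eqref{A3} is equivalent to \eqref{sd}. Framed Reidemeister pairs are thus exactly the rack structures on the set $G$, and unframed ones are the quandle structures. Theorem \ref{main} becomes the invariance of the number of colourings with given boundary colours.
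\end{example}

\begin{example}
If $D$ is a link diagram, then $I(D)$ is a single element of $\Z[\ker\d]$, and $\ov D$ represents the mirror image of the link with its orientation reversed. By Lemma \ref{refl}, for every Reidemeister pair the invariant of this reversed mirror image is obtained from $I(D)$ by inverting each group element. This extends the formula for quandle cocycle invariants recalled in \cite{CDS}.
\end{example}

\end{document}
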